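\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Coset enumeration for racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoste and Shanahan gave a process that enumerates a finitely presented rack and terminates if and only if the rack is finite. They asked whether the cosets $\Sigma^x$ of a finitely generated subrack $\Sigma$ can also be enumerated. We give an algorithm that terminates if and only if $\Sigma$ has finitely many cosets. It then lists the cosets without repetition, decides membership in $\Sigma$, and outputs a finite table describing the whole, possibly infinite, orbit of $\Sigma$. The rack may be infinite and may have unsolvable word problem. As a special case, the Hoste--Shanahan theorem extends from finite racks to all finitely presented racks in whose operation table each row takes finitely many values. We also answer their question about Ward's modification.
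\end{abstract}

\maketitle

\section{Introduction}

A \emph{rack} is a set $\R$ with an operation $(x,y)\mapsto x^y$ for which every map $x\mapsto x^y$ is an automorphism. The inverse map is written $x\mapsto x^{\bar y}$, and subracks are closed under both operations. A finite presentation of $\R$ consists of a finite set $S$ of generators and finitely many relations $a^u=b$, where $a,b\in S$ and $u$ is in the free group $F(S)$. Elements of $\R$ are given in the form $a^w$ with $a\in S$ and $w\in F(S)$.

\subsection*{Previous results}
Building on Todd and Coxeter \cite{TC} and Winker \cite{Wi}, Hoste and Shanahan defined a process \textsc{Enumerate} and proved the following \cite[Theorems 4.2 and 4.3]{HS}.

\begin{quote}
\emph{Given a finite presentation of $\R$, the process completes if and only if $\R$ is finite, and in that case it outputs a table for $\R$.}
\end{quote}

They left two problems open \cite[Section 5]{HS}.

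\begin{enumerate}[(1)]
\item The Todd--Coxeter process enumerates the cosets of a subgroup, even in an infinite group. Can one enumerate the \emph{cosets} $\Sigma^x=\{\sigma^x:\sigma\in\Sigma\}$, $x\in\R$, of a finitely generated subrack $\Sigma$? Their examples show that cosets may overlap and need not cover $\R$.
\item Their termination proof needs a row-filling step due to Ward \cite{Wa}. Is this step still necessary if the secondary relations are put in minimal cyclically reduced form?
\end{enumerate}

I know of no later work that extends their theorem or settles either problem. One obstacle to (1) is that the word problem for finitely presented quandles is unsolvable \cite{BM}, so in general one cannot test whether two cosets are equal.

\subsection*{New results}
Throughout, $Y$ is a nonempty finite subset of a finitely presented rack $\R$, and
\begin{center}
$\Sigma$ is either the set $Y$ itself or the subrack generated by $Y$.
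\end{center}
The \emph{cosets} of $\Sigma$ are the sets $\Sigma^x$ with $x\in\R$. They lie in the set of \emph{translates}
\[\Omega=\{\Sigma^w:w\in F(S)\}.\]
The set $\Omega$ can be infinite even when there are finitely many cosets, so we need a more general kind of table.

A \emph{labelled table} consists of an integer $n\ge1$, a finitely generated abelian group $A$, and for each $s\in S$ a permutation $i\mapsto i^s$ of $\{1,\dots,n\}$ together with labels $\theta(i,s)\in A$. It defines an action of $F(S)$ on $\{1,\dots,n\}\times A$ by
\[(i,\alpha)^s=(i^s,\ \alpha+\theta(i,s)).\]
The table \emph{describes} $\Omega$ if $\Sigma^w\mapsto(1,0)^w$ is a well-defined bijection $\Omega\to\{1,\dots,n\}\times A$.

\begin{mthm}\label{main}
There is an algorithm which, given a finite presentation of $\R$ and $\Sigma$ as above, halts if and only if $\Sigma$ has finitely many cosets. When it halts, it outputs
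\begin{enumerate}[\rm(a)]
\item elements $x_1,\dots,x_m\in\R$ such that $\Sigma^{x_1},\dots,\Sigma^{x_m}$ are all the cosets, without repetition;
\item a labelled table describing $\Omega$, which determines $|\Omega|=n|A|\le\infty$ and decides equality of translates;
\item a procedure that decides membership in $\Sigma$.
\end{enumerate}
\end{mthm}

This solves problem (1). Termination rests on a structure theorem.

\begin{mthm}\label{structure}
For $\R$ and $\Sigma$ as above, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Sigma$ has finitely many cosets.
\item The permutation group induced by $F(S)$ on $\Omega$ has centre of finite index.
\item The elements of $\R$ induce only finitely many permutations of $\Omega$.
\end{enumerate}
If $\Sigma$ is a subrack meeting every orbit of $\R$, these conditions hold if and only if $\Omega$ is finite.
\end{mthm}

The case where $\Sigma$ is a single point already strictly extends the Hoste--Shanahan theorem.

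\begin{mcor}\label{whole}
There is an algorithm which, given a finite presentation of $\R$, halts if and only if the set $\{x^y:y\in\R\}$ is finite for every $x\in\R$. This happens if and only if there are only finitely many distinct maps $x\mapsto x^y$. On halting, it outputs one labelled table for each orbit of $\R$, and these tables determine the operations of $\R$. The rack is finite if and only if the algorithm halts and all the label groups are finite.
\end{mcor}

For example, $\langle a,b\mid a^a=a,\ b^b=b,\ b^a=b\rangle$ is an infinite quandle, so \textsc{Enumerate} never completes on it, but our algorithm halts. The orbit of $b$ is a point. The orbit of $a$ is described by a table with $n=1$, $A=\Z$, $\theta(1,a)=0$ and $\theta(1,b)=1$.

Finally, we answer problem (2).

\begin{mthm}\label{ward}
Ward's step is still necessary when the secondary relations are in minimal form. Without it, \textsc{Enumerate} fails to complete on a four-generator presentation of the trivial quandle of order two.
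\end{mthm}

The first stage of the algorithm in Theorem~\ref{main} is an exhaustive search, and no claim of practical efficiency is made. Section~\ref{sharp} shows that no algorithm with this halting condition has a computable time bound.

We use three standard tools of computational group theory \cite{HEO}. Schreier's lemma gives generators and a transversal for the kernel of a map from a finitely generated group to a finite group. The Reidemeister--Schreier method gives a presentation of such a kernel when the group is finitely presented, and rewrites its elements in the generators. Integer linear algebra computes sums, intersections and quotients for subgroups and cosets in a finitely generated abelian group.

\section{The operator group}

In a group we write $h^g=g^{-1}hg$ and $[h,g]=h^{-1}h^g$, and a prime denotes the commutator subgroup. Let
\[G=\langle\, S\mid u^{-1}au=b\ \text{ for each relation } a^u=b\,\rangle .\]
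This group acts on $\R$ on the right by automorphisms. The map $e:\R\to G$ given by $e(a^w)=w^{-1}aw$ is well defined and satisfies
\[x^y=x^{e(y)},\qquad e(x^g)=e(x)^g .\]
Its image $X=e(\R)$ is the union of the conjugacy classes of the elements of $S$. These facts and the next lemma go back to \cite{J,FR}.

\begin{lem}\label{stab}
For each $x\in\R$ the stabilizer $P_x\le G$ is finitely generated, and generators can be computed. One can decide whether $x,y\in\R$ lie in the same orbit, and if so compute $g$ with $y=x^g$. Equality in $\R$ is semidecidable.
\end{lem}

\begin{proof}
Let $\R_0$ be the quotient of $S\times G$ by the equivalence relation generated by $(a,ug)\sim(b,g)$, for all relations $a^u=b$ and all $g\in G$. It is a right $G$-set, and $e_0[a,g]=g^{-1}ag$ is well defined and equivariant. Hence $x^y:=x^{e_0(y)}$ makes $\R_0$ a rack. It is generated by the elements $[a,1]$, which satisfy the defining relations. The resulting homomorphism $\R\to\R_0$ is inverse to the map $[a,g]\mapsto a^g$.

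Form the finite graph with vertex set $S$ and an edge from $a$ to $b$, labelled $u$, for each relation $a^u=b$. An edge traversed backwards is read as $u^{-1}$. By the first paragraph, $a^g=b^h$ if and only if $gh^{-1}$ is equal in $G$ to the label of a path from $a$ to $b$. This condition is semidecidable. It shows that the orbits correspond to the components of the graph, and that $P_a$ is the image in $G$ of the fundamental group of the graph at $a$. Also $P_{a^w}=w^{-1}P_aw$. All the assertions follow.
\end{proof}

Put $K=1$ if $\Sigma$ is specified as the set $Y$, and $K=\langle e(Y)\rangle$ if it is specified as the subrack generated by $Y$. Let $N=\{g\in G:\Sigma^g=\Sigma\}$. In both cases $K$ is finitely generated, and
\begin{equation}\label{basic}
\Sigma=Y^K,\qquad K\trianglelefteq N,\qquad
g\in N\iff Y^g\cup Y^{g^{-1}}\subseteq\Sigma .
\end{equation}
This is clear in the first case. In the second, $Y^K$ is contained in $\Sigma$, and it is a subrack because $e(Y^K)\subseteq K$. So $\Sigma=Y^K$ and $K=\langle e(\Sigma)\rangle$, which gives $K\trianglelefteq N$. The last statement holds because $\Sigma^g$ is the subrack generated by $Y^g$.

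\section{A finiteness theorem for permutation groups}

In this section only, actions are written by juxtaposition and maps are composed from left to right.

\begin{prop}\label{onesided}
Let $G=\langle s_1,\dots,s_r\rangle$ act transitively on a set $\Omega$, and let $X$ be the union of the conjugacy classes of the $s_j$. If $\omega X$ is finite for some $\omega\in\Omega$, then $\omega G'$ is finite.
\end{prop}

If $\omega X^{-1}$ is also assumed finite, then $G$ acts by bounded automorphisms on a connected locally finite graph. The conclusion then follows from a theorem of Trofimov \cite{T}; see \cite[Theorem 2.15]{Mo}. Our hypothesis bounds only the out-degree of that graph, so we give an independent proof. The reordering in Step 2 is modelled on the usual proof of Dietzmann's lemma.

\begin{proof}
Since $gX=Xg$ for all $g$, each set $\alpha X^k$ with $\alpha\in\Omega$ and $k\ge0$ is finite, of size independent of $\alpha$. Let $\Pi=\bigcup_{k\ge0}X^k$. This monoid is invariant under conjugation, so $\Pi\Pi^{-1}$ is a subgroup, and therefore equals $G$. Given $g,h\in G$, write $g^{-1}h=pq^{-1}$ with $p,q\in\Pi$. Then $gp\Pi\subseteq g\Pi\cap h\Pi$. Hence any finitely many of the sets $g\Pi$ have a common element.

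\medskip\noindent\emph{Step 1: limits of conjugates.}
The space $\mathcal B=\prod_{\alpha\in\Omega}\alpha X$ of maps $f:\Omega\to\Omega$ with $\alpha f\in\alpha X$ for all $\alpha$ is compact in the topology of pointwise convergence. The group $G$ acts on $\mathcal B^r$ by homeomorphisms, through simultaneous conjugation $\varphi\mapsto\varphi^g$. By compactness and Zorn's lemma, the closure of the orbit of $(s_1,\dots,s_r)$ contains a minimal nonempty closed invariant set $\M$. Let $\M_j\subseteq\mathcal B$ be its $j$th projection. We need two facts.

\begin{enumerate}[(M1)]
\item Each $f\in\M_j$ agrees on any given finite subset of $\Omega$ with some element of $G$. In particular $f$ is injective.
\item For $\varphi\in\M$ and $g\in G$, the set $\{\varphi^h:h\in g\Pi\}$ is dense in $\M$.
\end{enumerate}

The first is immediate. For the second, let $F_g$ be the closure of the set in question. The intersection $\bigcap_gF_g$ is nonempty by compactness. It is invariant because $g\Pi k=gk\Pi$ for $k\in G$. By minimality it equals $\M$.

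For a finite set $D\subseteq\Omega$ put
\[E_j(D)=\bigcup_{f\in\M_j}Df\ \subseteq\ DX .\]
Since $\M_j$ and $X$ are invariant under conjugation, $E_j(Dg)=E_j(D)g$ and $(Dg)X=(DX)g$ for $g\in G$. Applying (M1) on the finite set $D\cup DX$ gives
\begin{equation}\label{commute}
E_j(Df)=E_j(D)f,\qquad (Df)X=(DX)f\qquad(f\in\M_i,\ 1\le i,j\le r).
\end{equation}
Taking the union over $f\in\M_i$ shows that $E_i$ and $E_j$ commute. By injectivity, $|E_j(D)|\ge|D|$.

\medskip\noindent\emph{Step 2: for each $j$, the size of $E_j^n(\omega)$ is bounded independently of $n$.}
Fix $f\in\M_j$ and let $E_j(\omega)=\{\beta_1,\dots,\beta_m\}$. The sets $\{\psi\in\M:\omega\psi_j=\beta_i\}$ are nonempty and open in $\M$. By (M2) we can successively choose $g_1,\dots,g_m\in G$ with $g_{i+1}\in g_i\Pi$ such that the maps
\[f_i=g_i^{-1}fg_i\in\M_j\]
satisfy $\omega f_i=\beta_i$. Then $q_i=g_{i+1}g_i^{-1}$ lies in $\Pi$, say $q_i\in X^{k_i}$. Put $k=\sum_{i<m}k_i$.

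If $w$ is a product of the $f_i$, then $E_j(\omega w)=E_j(\omega)w=\{\omega f_iw:1\le i\le m\}$ by \eqref{commute}. By induction, $E_j^n(\omega)$ is the set of all points $\omega f_{i_1}\cdots f_{i_n}$.

Given $\gamma\in E_j^n(\omega)$, choose such an expression for $\gamma$ with $(i_n,\dots,i_1)$ lexicographically least. We claim that $i_1\ge\dots\ge i_n$. Suppose that $i_l<i_{l+1}$, and put $\alpha=\omega f_{i_1}\cdots f_{i_{l-1}}$. Then
\[\alpha f_{i_l}f_{i_{l+1}}\in E_j(\alpha f_{i_l})=E_j(\alpha)f_{i_l}\subseteq E_j^l(\omega)f_{i_l}.\]
So $\gamma$ has an expression whose index in position $l+1$ is $i_l$ and whose later indices are unchanged. This contradicts minimality and proves the claim.

Thus, for some $n_i\ge0$ with sum $n$,
\[\gamma=\omega f_m^{n_m}\cdots f_1^{n_1}
=\omega g_m^{-1}f^{n_m}q_{m-1}f^{n_{m-1}}\cdots q_1f^{n_1}g_1 .\]
By the second identity in \eqref{commute}, $\gamma\in(\omega g_m^{-1}f^ng_1)X^k$. This set does not depend on $\gamma$, so $|E_j^n(\omega)|\le|\omega X^k|$ for all $n$.

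\medskip\noindent\emph{Step 3: finite blocks with abelian quotient.}
Let $E=E_1\cdots E_r$. The number $|E^n(\alpha)|$ is independent of $\alpha$ and nondecreasing in $n$. It is bounded, by Step 2 and because the $E_j$ commute. So it has a constant value $b$ for all large $n$.

Write $\alpha\approx\beta$ if $E^n(\alpha)=E^n(\beta)$ for some $n$, and hence for all large $n$. This is a $G$-invariant equivalence relation. Fix $\varphi=(\varphi_1,\dots,\varphi_r)\in\M$. Given finitely many points equivalent to $\alpha$, the injection $(\varphi_1\cdots\varphi_r)^n$ maps them all into $E^n(\alpha)$ when $n$ is large. So every class $[\alpha]$ has at most $b$ elements.

If $\beta\in E_j(\alpha)$, then $E^n(\beta)\subseteq E_jE^n(\alpha)$. For large $n$ we also have
\[b=|E^n(\beta)|\le|E_jE^n(\alpha)|\le|E^{n+1}(\alpha)|=b,\]
so $E^n(\beta)=E_jE^n(\alpha)$. Hence $[\beta]$ depends only on $[\alpha]$ and $j$. Call this class $\tau_j[\alpha]$.

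The maps $\tau_j$ on $\Omega/{\approx}$ commute with each other and with $G$. They are surjective because $G$ is transitive. They are also injective: if $\tau_j[\alpha]=\tau_j[\alpha']$, then $E_jE^n(\alpha)=E_jE^n(\alpha')$ for large $n$, and applying the other $E_i$ gives $\alpha\approx\alpha'$.

Since $\varphi$ lies in the closure of the orbit of $(s_1,\dots,s_r)$, there is $h\in G$ with $\omega s_j^h=\omega\varphi_j$ for all $j$. Thus $[\omega]s_j^h=\tau_j[\omega]$. As the $\tau_j$ commute with $G$ and with each other, a word in $s_1^h,\dots,s_r^h$ with exponent sums $d_1,\dots,d_r$ sends $[\omega]$ to $\tau_1^{d_1}\cdots\tau_r^{d_r}[\omega]$. The $s_j^h$ generate $G$, so every element of $G'$ is such a word with all $d_j=0$. Therefore $\omega G'\subseteq[\omega]$, which is finite.
\end{proof}

\section{Proof of Theorem \ref{structure}}

Let $J$ be the kernel of the action of $G$ on $\Omega$, and put $\Gamma=G/J$. This is the group in (ii). If (ii) holds, then $\Gamma$ has finite conjugacy classes, so $X$ has finite image in $\Gamma$. This is (iii). Clearly (iii) implies (i).

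Assume (i). By Proposition~\ref{onesided}, the $G'$-orbit of the point $\Sigma\in\Omega$ has finite size, say $b$. Let $\wh\R$ be the set of $J$-orbits on $\R$, which is a $\Gamma$-set. We use hats for images in $\Gamma$ and in $\wh\R$. Since $J\le N$, the set $\Sigma$ is the full preimage of $\wh\Sigma$.

The subgroup $M=\wh N\Gamma'$ is normal in $\Gamma$ and contains $\wh N$ with index $b$. So all its orbits on $\Omega$ have size $b$, and $M$ embeds in a Cartesian power of the symmetric group $\mathrm{Sym}(b)$. A finitely generated group has only finitely many homomorphisms to $\mathrm{Sym}(b)$. Hence every finitely generated subgroup of $M$ is finite. In particular $\wh K$ is finite, and so $\wh\Sigma=\wh Y^{\wh K}$ is finite.

Let $y\in Y$. The $\wh N$-orbit of $\hat y$ lies in $\wh\Sigma$, and $\wh N$ has finite index in $M$. So the $M$-orbit of $\hat y$ is finite, and hence so is its $\Gamma'$-orbit. The stabilizer of $\hat y$ in $\Gamma$ is $\wh P_y$, which therefore has finite index in $\wh P_y\Gamma'$. By Lemma~\ref{stab}, it follows that $\wh P_y\Gamma'$ is finitely generated.

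The group $\wh P_y\Gamma'$ is normal in $\Gamma$, so every conjugate of $\wh P_y$ is a subgroup of it of the same finite index. A finitely generated group has only finitely many subgroups of a given finite index. Thus the intersection $I_y$ of all conjugates of $\wh P_y$ has finite index in $\wh P_y\Gamma'$, and $I_y\cap\Gamma'$ has finite index in $\Gamma'$.

The normal subgroup $I=\bigcap_{y\in Y}I_y$ fixes the $\Gamma$-orbit of each $\hat y$ pointwise. So it fixes $\wh\Sigma$ pointwise, and hence fixes the point $\Sigma\in\Omega$. The action of $\Gamma$ on $\Omega$ is transitive and faithful, so $I=1$. But $I\cap\Gamma'$ has finite index in $\Gamma'$. Therefore $\Gamma'$ is finite.

Each conjugacy class of $\Gamma$ lies in a coset of $\Gamma'$, so centralizers of elements have finite index. The centre is the intersection of the centralizers of finitely many generators. This proves (ii).

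Finally, suppose that $\Sigma$ is a subrack meeting every orbit. Then each $s\in S$ is conjugate to an element of $e(\Sigma)\subseteq N$, so $G=NG'$ and $G'$ is transitive on $\Omega$. Hence (i) implies that $\Omega$ is finite. The converse is trivial. \qed

\section{The algorithm}

The first stage finds a normal subgroup $H$ of finite index in $G$ such that $[H,G]\le N$. The second stage computes the output from any such $H$.

\subsection{First stage: finding a certificate}
The group $[H,G]$ need not be finitely generated, so the inclusion $[H,G]\le N$ amounts on its face to infinitely many conditions. We replace them by finitely many.

In this subsection, every subgroup that is part of a candidate comes with a finite generating set closed under inversion. A \emph{candidate} consists of
\begin{itemize}
\item a homomorphism from $G$ to a finite symmetric group, with kernel $H$, for which we compute generators and a transversal $T\ni1$;
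\item a finitely generated subgroup $B\le G$;
\item for each $y\in Y$, a finitely generated subgroup $L_y\le G$ and a finite set $V_y\subseteq\R$ containing $y$.
\end{itemize}
Put $\Delta_y=V_y^B$. The candidate is a \emph{certificate} if the following hold for every $y\in Y$.

\begin{enumerate}[(C1)]
\item $B\le K$ and $V_y\subseteq\Sigma$.
\item For every generator $h$ of $H$ we have $L_y^h\le L_y$, and $[h,s]^t\in L_y$ for all $s\in S$ and $t\in T$.
\item For every generator $\ell$ of $L_y$ we have $V_y^\ell\subseteq\Delta_y$.
\item For every generator $\ell$ of $L_y$ and every generator $b$ of $B$, the element $c=b^\ell$ satisfies $B^c\le B$ and $V_y^c\subseteq\Delta_y$.
\end{enumerate}

These conditions are a finite conjunction of statements of two kinds. One kind says that a given element of $G$ lies in a given finitely generated subgroup. The other says that a given element of $\R$ lies in the orbit of a given finite set under a given finitely generated subgroup. Both kinds are semidecidable, because equality in $G$ and in $\R$ is semidecidable.

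The first stage lists all candidates and runs their verifications in parallel. It stops when one verification succeeds. So it halts if and only if a certificate exists.

\begin{lem}\label{sound}
For any certificate, $[H,G]\le N$.
\end{lem}

\begin{proof}
Put $C=[H,G]$ and fix $y\in Y$. The group $C$ is the normal closure of the elements $[h,s]$, for $h$ a generator of $H$ and $s\in S$. By (C2), $H$ normalizes $L_y$. Since $G=TH$, (C2) then shows that all conjugates of the $[h,s]$ lie in $L_y$. So $C\le L_y$.

Fix a generator $\ell$ of $L_y$. For $c=b^\ell$ as in (C4),
\[\Delta_y^c=(V_y^c)^{B^c}\subseteq\Delta_y^B=\Delta_y .\]
These elements $c$ generate $B^\ell$ and are closed under inversion, so $\Delta_y$ is invariant under $B^\ell$. By (C3),
\[\Delta_y^\ell=(V_y^\ell)^{B^\ell}\subseteq\Delta_y .\]
Thus $\Delta_y$ is invariant under $L_y$, and (C1) gives $y^C\subseteq\Delta_y\subseteq\Sigma$. As $C$ is normal,
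\[\Sigma^C=Y^{KC}=Y^{CK}\subseteq\Sigma^K=\Sigma .\]
Hence $C\le N$.
\end{proof}

\begin{lem}\label{complete}
A certificate exists if and only if $\Sigma$ has finitely many cosets.
\end{lem}

\begin{proof}
Given a certificate, the normal subgroup $[H,G]\le N$ acts trivially on $\Omega$. So $H$ induces a central subgroup of finite index, and Theorem~\ref{structure} shows that there are finitely many cosets.

Conversely, suppose there are finitely many cosets. Let $J$ be the kernel of the action on $\Omega$, and let $H$ be the preimage in $G$ of the centre of $G/J$. By Theorem~\ref{structure}, $H$ has finite index. A central element of a transitive permutation group that fixes a point is trivial. So $N\cap H=J$, and $N/J$ is finite.

Put $B=K\cap J$. It has finite index in $K$, so it is finitely generated and has finitely many orbits on $\Sigma=Y^K$. By \eqref{basic}, it is normal in $N$.

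Let $y\in Y$. The set $y^J$ is a $B$-invariant subset of $\Sigma$. So $y^J=V_y^B=\Delta_y$ for some finite set $V_y$ containing $y$. For $v\in V_y$ choose $j_v\in J$ with $v=y^{j_v}$, and put $L_y=P_yJ$. If $j\in J$, then $y^j=y^{j_vb}$ for some $v\in V_y$ and $b\in B$, so $j\in P_yj_vb$. Hence $L_y$ is generated by $P_y$, $B$ and the $j_v$. By Lemma~\ref{stab} it is finitely generated.

Condition (C1) holds by construction. Condition (C2) holds because $[H,G]\le J\le L_y$. Condition (C3) holds because $\Delta_y=y^{L_y}$ is an orbit of $L_y$. In (C4), the element $c=b^\ell$ lies in the normal subgroup $J\le N$. So it normalizes $B$ and preserves $\Delta_y=y^J$.
\end{proof}

\subsection{Second stage: computing the table}
We now have $H$ and $T$ with $C=[H,G]\le N$. From here on, hats denote images in $\wh G=G/C$ and in the set $\wh\R$ of $C$-orbits on $\R$. The set $\Sigma$ is the full preimage of $\wh\Sigma$, and $\wh G$ acts on $\Omega$.

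The subgroup $Z=H/C$ is central in $\wh G$; we write it additively. To present $Z$, abelianize the Reidemeister--Schreier presentation of $H$ and add the relations $h^s=h$, for each generator $h$ of $H$ and each $s\in S$. Call a subset of $Z$ \emph{explicit} if we can compute it as a finite union of cosets of subgroups. Finite unions, intersections, sums and negatives of explicit sets are explicit. Emptiness and membership are decidable for explicit sets.

Let $P\le G$ be given by finitely many generators. By Schreier's lemma we can compute a transversal $T_P$ of $P\cap H$ in $P$, and generators for the image $Z_P$ of $P\cap H$ in $Z$. Then $\wh P=\bigcup_{p\in T_P}Z_P\,\hat p$. We use this to compute three families of explicit sets.

\medskip\noindent(1) For $x,v\in\R$, let $D(x,v)=\{z\in Z:\hat x^z=\hat v\}$. This is empty if $x$ and $v$ lie in different orbits. Otherwise use Lemma~\ref{stab} to compute $P=P_x$ and $g$ with $v=x^g$. The stabilizer of $\hat x$ is $\wh P$, so
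\[D(x,v)=Z\cap\wh P\hat g=\bigcup_{p\in T_P,\ pg\in H}\bigl(Z_P+\wh{pg}\bigr).\]

\medskip\noindent(2) For $x\in\R$, let $U(x)=\{z\in Z:\hat x^z\in\wh\Sigma\}$. Since $\Sigma=Y^K$, the set $\wh\Sigma$ is the union of the $Z_K$-orbits of the points $\wh{y^k}$ with $y\in Y$ and $k\in T_K$. So
\[U(x)=\bigcup_{y\in Y,\ k\in T_K}\bigl(D(x,y^k)+Z_K\bigr).\]
We have $x\in\Sigma$ if and only if $0\in U(x)$. This gives output (c).

\medskip\noindent(3) For $g\in G$, let $W(g)=\{z\in Z:\Sigma^g=\Sigma^z\}$. By the last statement of \eqref{basic} and the centrality of $Z$,
\[W(g)=\bigcap_{y\in Y}\Bigl(\bigl(-U(y^g)\bigr)\cap U\bigl(y^{g^{-1}}\bigr)\Bigr).\]

\medskip
The set $W(1)$ is the stabilizer of $\Sigma$ in $Z$. It is a subgroup, and it is generated by the coset representatives and subgroup generators in its explicit description. So we can compute
\[A=Z/W(1).\]
Since $Z$ is central and $\wh G$ is transitive on $\Omega$, the group $A$ acts freely on $\Omega$ and commutes with $G$.

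Every $A$-orbit contains some $\Sigma^t$ with $t\in T$. Two translates $\Sigma^g$ and $\Sigma^h$ lie in the same $A$-orbit if and only if $W(gh^{-1})\ne\emptyset$. We can therefore select $t_1=1,t_2,\dots,t_n\in T$ representing the distinct $A$-orbits. For each $i$ and each $s\in S$ there is exactly one $j$ with $W(t_ist_j^{-1})\ne\emptyset$, and this set is a coset of $W(1)$. Define
\[i^s=j,\qquad \theta(i,s)=W(t_ist_j^{-1})\in A .\]
Then $\Sigma^{t_is}=(\Sigma^{t_j})^{\theta(i,s)}$. Hence $(i,\alpha)\mapsto(\Sigma^{t_i})^\alpha$ is an equivariant bijection $\{1,\dots,n\}\times A\to\Omega$ sending $(1,0)$ to $\Sigma$. This gives output (b).

Finally, every $x\in\R$ has the form $a^{ht}$ with $a\in S$, $h\in H$ and $t\in T$. Then $e(x)\equiv t^{-1}at$ modulo $C$. So every coset is $\Sigma^x$ for one of the finitely many rack elements $x=a^t$. Removing repetitions with the table gives output (a).

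The second stage always terminates. Together with Lemmas~\ref{sound} and~\ref{complete}, this proves Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{whole}]
By Lemma~\ref{stab} we can choose one generator $a$ in each orbit. Run the algorithm on each set $\Sigma=\{a\}$, for which $\Omega$ is the orbit of $a$.

If all the sets $\{x^y:y\in\R\}$ are finite, then all the runs halt. If all the runs halt, then by Theorem~\ref{structure} the elements of $\R$ induce finitely many permutations on each of the finitely many orbits. So there are finitely many maps $x\mapsto x^y$. This in turn makes all the sets $\{x^y:y\in\R\}$ finite.

The tables identify $\R$ with $\bigsqcup_a\{1,\dots,n_a\}\times A_a$, so $|\R|=\sum_an_a|A_a|$. To compute $x^y$ or $x^{\bar y}$, search for a word $w$ with $y=(1,0)^w$ in the table of the relevant generator $a$, and apply $w^{-1}a^{\pm1}w$ to $x$.
\end{proof}

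\begin{rem}
To get a process that halts exactly when $\Omega$ is finite, the certificate search can be replaced by something simpler. By \eqref{basic} we can list the words of $F(S)$ that represent elements of $N$. After each new word, test by folding whether the words found so far generate a subgroup of finite index in $F(S)$. Subgroups of finite index are finitely generated, so the test eventually succeeds if and only if $\Omega$ is finite. Take $H$ to be the normal core of the image of this subgroup in $G$, found by ordinary coset enumeration, and run the second stage.
\end{rem}

\section{Examples and sharpness}\label{sharp}

We encode groups in quandles, in the spirit of \cite{BM}. Let $\Lambda=\langle S_0\mid R_0\rangle$ be a finitely presented group. Put $S=S_0\sqcup\{z\}$ and
\[Q(\Lambda)=\langle\, S\mid s^s=s,\ s^z=s,\ s^w=s\quad(s\in S,\ w\in R_0)\,\rangle .\]
The subgroup $P=\langle z,R_0\rangle$ is central in $G$, and $G/P=\Lambda$. By the proof of Lemma~\ref{stab}, the stabilizer of $z$ is $P$. Since $P$ is central and fixes every generator, it acts trivially. So $G$ acts through $\Lambda$, and the orbit of $z$ is $\Lambda$ with the right regular action.

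\subsection*{Theorem \ref{main} includes coset enumeration in groups}
Let $S_1\subseteq S_0$ generate the subgroup $\Lambda_1\le\Lambda$. Every finitely generated subgroup arises in this way after adding generators. Let $\Sigma$ be the subrack generated by $S_1\cup\{z\}$. It is $\Lambda_1$-invariant and meets the orbit of $z$ in $\Lambda_1$. So its stabilizer in $\Lambda$ is $\Lambda_1$, and $\Omega$ is the set of right cosets of $\Lambda_1$ in $\Lambda$.

\subsection*{The word problem need not be solvable}
In the last example take $\Lambda=\Lambda_1\times\langle t\rangle$ and $S_0=S_1\cup\{t\}$, where $t$ has infinite order and $\Lambda_1$ has unsolvable word problem. Then $Q(\Lambda)$ has unsolvable word problem, and both $\Sigma$ and $\Omega$ are infinite. But $\Sigma$ has exactly two cosets, $\Sigma$ and $\Sigma^t$, so the algorithm halts.

\subsection*{The halting condition is undecidable}
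Take $\Sigma=\{z\}$ in $Q(\Lambda*\Lambda)$. The group induced on $\Omega$ is $\Lambda*\Lambda$, which is infinite and has trivial centre unless $\Lambda=1$. By Theorem~\ref{structure}, $\Sigma$ has finitely many cosets if and only if $\Lambda=1$. Triviality of finitely presented groups is undecidable, by the Adian--Rabin theorem \cite{R}. So Theorem~\ref{main} cannot be improved to a decision procedure, and there is no computable bound for the running time on halting inputs.

\subsection*{The analogous statement for conjugate subgroups is false}
Translates of a subrack are its images under inner automorphisms, like conjugates of a subgroup. In $(\Lambda\times\Lambda)\rtimes\Z/2$, with $\Z/2$ swapping the factors, the subgroup $\Lambda\times1$ has at most two conjugates. It has exactly one if and only if $\Lambda=1$. So no algorithm counts the conjugates of a finitely generated subgroup of a finitely presented group, even when their number is known to be finite.

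\subsection*{Theorem \ref{structure} fails for finitely generated racks}
The lamplighter group $L=\langle a,t\rangle$ acts faithfully on $\Z/2\times\Z$. Here $t$ adds $1$ to the second coordinate and $a$ swaps $(0,0)$ with $(1,0)$. Let $X_L$ be the union of the conjugacy classes of $a$ and $t$. Make $(\Z/2\times\Z)\sqcup X_L$ a quandle by letting the points of $\Z/2\times\Z$ act trivially, and letting $X_L$ act by the given action and by conjugation. This quandle is generated by $a$, $t$ and $(0,0)$. The subrack $\{(0,0)\}$ has at most four cosets. But the group induced on its translates is $L$, which is infinite and has trivial centre.

\section{Proof of Theorem \ref{ward}}

In this section bars denote inverses, as in \cite{HS}. The process \textsc{Enumerate} starts with one row for each generator and scans each defining relation $x^u=y$. It then scans, at each live row in turn, the \emph{secondary words} $\bar uxu\bar y$. A scan may define new rows, deduce an entry, or find that two rows coincide. Ward's step fills any entries of the current row that are still empty after its scans.

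The \emph{minimal form} of a secondary word $w$ is the shortest, and then lexicographically least, word obtained from $w$ or $\bar w$ by cyclic permutation and reduction. The order on letters is $x_1<\dots<x_g<\bar x_g<\dots<\bar x_1$.

Consider the following presentation, with generators ordered $a<b<c<z$:
\[\langle\, a,b,c,z\mid b^b=b,\ \ a^b=b,\ \ a^b=c,\ \ a^z=a,\ \ z^z=z,\ \ z^c=z\,\rangle .\]
The first three relations give $a=b=c$ and $a^a=a$. The others then say that $a^z=a$ and $z^z=z^a=z$. So this is the trivial quandle of order two. The nonempty secondary words have minimal forms
\begin{equation}\label{words}
a\bar b,\qquad ab\bar c\bar b,\qquad az\bar a\bar z,\qquad cz\bar c\bar z .
\end{equation}

Let the generators act by injections on $\Xi=\{0,1,2,\dots\}\sqcup\{*\}$. They all fix $*$, and
\[n\cdot a=n\cdot b=n+1,\qquad n\cdot z=n,\qquad
n\cdot c=\begin{cases}0&n=0,\\ n+1&n\ge1.\end{cases}\]
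Barred letters act by the partially defined inverse maps. Each word in \eqref{words} is defined on all of $\Xi$ and acts as the identity. For the second word the path is
\[n\to n+1\to n+2\to n+1\to n,\]
which is valid because $n+1\ge1$. The other three words are immediate.

Run the process with the words \eqref{words} and without Ward's step. We claim that each row $i$ can be given a label $\lambda(i)\in\Xi$ when it is created, so that
\begin{itemize}
\item the initial rows for $a,b,c$ have label $*$, and the initial row for $z$ has label $0$;
\item whenever the table has an entry $i^y=j$, the point $\lambda(i)\cdot y$ is defined and equals $\lambda(j)$;
\item rows found to coincide have equal labels.
\end{itemize}

We argue by induction on the steps of the process. Without Ward's step, the table changes only during scans. Whenever a relation $i^w=j$ is scanned, $\lambda(i)\cdot w$ is defined and equals $\lambda(j)$. For the secondary words this was just checked. For the defining relations it holds because $*$ is fixed and $0\cdot z=0\cdot c=0$.

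Consider the position in such a scan just after a prefix $w'$ of $w$. A row reached there by scanning forwards has label $\lambda(i)\cdot w'$. So does a row reached there by scanning backwards, because the maps are injective. We give a new row defined at this position the same label. Definitions and deductions then respect the labels, and a coincidence found by the scan is between rows with equal labels. Processing a coincidence only transfers entries between rows with equal labels, or identifies $k^y$ with $l^y$ where $\lambda(k)=\lambda(l)$. Both operations preserve the three properties. This proves the claim.

Suppose the process returned a complete table, and let $i$ be the live row representing $z$. Then the rows $i,\ i^a,\ i^{aa},\dots$ would all be defined, with labels $0,1,2,\dots$. This is impossible in a finite table. So the process does not complete for any run limit. \qed

\end{document}
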